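\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{parskip}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{The minimal antichains of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
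A finitely defined hereditary class of graphs fails to be well-quasi-ordered exactly when it contains a \emph{boundary class}, the class determined by a minimal infinite antichain. Atminas and Brignall found the boundary classes of finite distinguishing number, and asked what others exist.

We determine all boundary classes of bounded clique-width, for graphs and more generally for binary structures such as tournaments and permutations. They are of three kinds, and each is built from a single twisted path and at most two further vertices.

We also prove that the periodic ones are isolated among all boundary classes, that the other two kinds are not, and that every finitely defined class containing an infinite antichain of bounded clique-width contains a periodic one. This establishes Cherlin's density hypothesis for all such classes. Finally, irrational rotations give uncountably many boundary classes of a different nature, so the restriction on clique-width in the classification is needed.
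\end{abstract}

\section{Introduction}

The cycles form an infinite antichain in the induced subgraph ordering, and so do the paths with a fork at each end. Many more elaborate antichains have been found among graphs, tournaments and permutations, but most of them resemble these two: a long path, perhaps heavily disguised, is either closed up or marked at both ends. This paper shows that, within bounded clique-width, the minimal obstructions to well-quasi-ordering all come from paths, and it lists them.

By a \emph{class} we always mean a hereditary class. Its \emph{forbidden graphs} are its minimal non-members, and it is \emph{finitely defined} if these are finite in number. A class is \emph{well-quasi-ordered} (wqo) if it has no infinite antichain. It is \emph{labelled well-quasi-ordered} (lwqo) if this remains true when the vertices carry labels from an arbitrary well-quasi-order and embeddings must weakly increase labels.

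A \emph{boundary class} is a class that is not finitely defined, although all of its proper subclasses are. This is equivalent to the original definition of Korpelainen, Lozin and Razgon~\cite{KLR}. A finitely defined class is wqo if and only if it contains no boundary class. Atminas and Brignall~\cite{AB} showed that the sets of forbidden graphs of boundary classes are precisely the minimal antichains that arise from the minimal bad sequence argument of Nash-Williams~\cite{NW}; see also Gustedt~\cite{Gus}.

The main construction in~\cite{AB} starts from an almost periodic word $w$ and a graph $H$, with loops allowed, on the letters of $w$. One writes $w$ along a path and complements the adjacency of two vertices whenever their letters are adjacent in $H$. The resulting classes $\P(w,H)$ are the boundary classes of finite distinguishing number. Atminas and Brignall asked what other boundary classes there are. They also suggested that the forbidden graphs of $\P(w,H)$ are eventually periodic when $w$ is periodic, in support of the conjecture that every finitely defined class that is not wqo contains a periodic antichain (see also~\cite{ALM}). Minimal antichains need not be periodic in general, as Murphy and Vatter~\cite{MV} had observed for permutations.

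A sharper expectation comes from the study of tournaments. Call a boundary class \emph{isolated} if some finitely defined class contains it and contains no other boundary class. An isolated class must appear in every list of boundary classes that suffices to detect the failure of wqo in finitely defined classes. The \emph{density hypothesis} of Cherlin~\cite{Che}, which grew out of his work with Latka~\cite{CL}, asserts in this language that the isolated classes already suffice: every finitely defined class that is not wqo contains one.

The labelled problem is now much better understood. Dumas and Lopez~\cite{DL} proved that a graph class of bounded clique-width that is not lwqo contains a periodic \emph{labelled} antichain, and Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} proved that lwqo graph classes have bounded clique-width. These results do not identify the unlabelled obstructions. Indeed, Brignall, Engen and Vatter~\cite{BEV} found a finitely defined class of bounded clique-width that is wqo but not lwqo.

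To state our results we describe three constructions, which are defined formally in Sections~\ref{sec-threads} and~\ref{sec-dumbbells}. A \emph{thread} $T$ is formed like the graphs of~\cite{AB}, except that $H$ may be directed: we complement the pair $i<j$ when $H$ has an arc from $w_i$ to $w_j$. The finite induced subgraphs of $T$ form a class $\P(T)$. Adding to $T$ one apex vertex, whose neighbourhood is given by a word $u$, produces a class $\P(T,u)$. Finally, if $T$ has period $q$, a \emph{$(T,q)$-dumbbell} consists of an interval of $T$ and at most two more vertices, which see the middle of the interval with period $q$ and anchor both of its ends. The $(T,q)$-dumbbells fall into finitely many periodic families. Each family has a \emph{limit class}, and we write $\MM(T,q)$ for the finite set of these classes.

The following theorems hold for graphs, and for structures in any finite binary language.

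\begin{theorem}\label{thm-main}
The boundary classes of bounded clique-width are precisely the following, and no class is of more than one type:
\begin{compactenum}[(a)]
\item the classes $\P(T)$, where $T$ is an almost periodic thread that is not periodic;
\item the classes $\P(T,u)$, where $T$ is a periodic thread, $\P(T)$ is finitely defined, and $u$ is almost periodic but not periodic;
\item the inclusion-minimal members of $\MM(T,q)$, where $T$ is a thread with period $q$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{thm-isolated}
\begin{compactenum}[(i)]
\item Every class of type (c) is isolated, and all but finitely many of its forbidden structures are $(T,q)$-dumbbells. No class of type (a) or (b) is isolated.
\item Every finitely defined class that contains an infinite antichain of bounded clique-width contains a boundary class of type (c).
\end{compactenum}
\end{theorem}

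Isolation in (i) is among all boundary classes, whatever their clique-width, and the class in (ii) may itself have unbounded clique-width. Thus both the density hypothesis and the periodic antichain conjecture hold for every finitely defined class that has an infinite antichain of bounded clique-width. We do not settle them for the remaining classes. We also do not classify the boundary classes of unbounded clique-width, but we show that uncountably many exist.

The starting point is that a class of bounded clique-width that is not lwqo contains a thread (Theorem~\ref{thm-threads}). For graphs this is a form of the theorem of Dumas and Lopez. We need it for all binary structures, and give a short proof by a different method in Appendix~\ref{app}. The main work lies in removing the labels. We first show that threads are rigid: unlabelled embeddings must follow the underlying path. We then show that, if the three constructions above are absent, every long thread in a member of the class has a loose end. Cutting off the loose ends leaves an lwqo class, and their lengths can be stored in labels.

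Section~\ref{sec-threads} sets up the definitions, and Section~\ref{sec-rigid} proves rigidity. Dumbbells are studied in Section~\ref{sec-dumbbells} and loose ends in Section~\ref{sec-wqo}. The two theorems are proved in Section~\ref{sec-class}. Section~\ref{sec-wide} contains the examples of unbounded clique-width, and Section~\ref{sec-conclusion} some consequences and questions.

\section{Boundary classes and threads}\label{sec-threads}

Fix a finite set $Q$ of \emph{colours} with an involution $\gamma\mapsto\gamma^*$. A \emph{structure} $G$ is a set $V(G)$ with a map $c\colon V(G)^2\to Q$ such that $c(y,x)=c(x,y)^*$ whenever $x\ne y$. Embeddings are injections that preserve $c$, substructures are induced, and classes consist of finite structures. Graphs, tournaments, posets and permutations each form a finitely defined class of structures, so it does not matter whether finite definability is taken relative to one of these. A vertex $z\notin\{x,y\}$ \emph{distinguishes} $x$ from $y$ if $c(z,x)\neq c(z,y)$.

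The \emph{rank} of a matrix with entries in $Q$ is the sum, over $\gamma\in Q$, of the binary rank of the matrix recording which entries equal $\gamma$. For disjoint $X,Y\subseteq V(G)$, let $\rho(X,Y)$ be the rank of $(c(x,y))_{x\in X,y\in Y}$, and put $\lambda(X)=\rho(X,V(G)\setminus X)$. The function $\lambda$ is symmetric and submodular. A \emph{branch-decomposition} of $G$ is a cubic tree with leaf set $V(G)$. Each edge splits $V(G)$ in two, and its \emph{width} is the value of $\lambda$ on either part. A class has \emph{bounded clique-width} if its members have branch-decompositions whose edges have bounded width. For graphs this agrees with the usual definition, by Oum and Seymour~\cite{OS}. Adding a bounded number of vertices to each member preserves the property.

\paragraph{Boundary classes}
For a class $\C$, let $\C^{[m]}$ consist of the structures whose substructures on at most $m$ vertices all lie in $\C$. This class is finitely defined, and every finitely defined class containing $\C$ contains some $\C^{[m]}$.

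We use three standard facts. A union of two finitely defined classes is finitely defined. Adding a bounded number of vertices to the members of an lwqo class gives an lwqo class, since the new vertices can be recorded in the labels. Consequently every lwqo class is finitely defined~\cite{Pou,DRT}.

Call a class \emph{critical} if it is not lwqo but all of its proper subclasses are.

\begin{lemma}\label{lem-basic}
\begin{compactenum}[(i)]
\item A class that is not finitely defined, or is not wqo, contains a boundary class. Boundary classes are wqo.
\item A class that is not lwqo contains a critical class.
\item If $\D$ is critical and $G\in\D$, then some member of $\D$ contains three disjoint copies of $G$.
\end{compactenum}
\end{lemma}

\begin{proof}
If the intersection of a chain of classes is finitely defined, then it equals a member of the chain. Zorn's lemma therefore gives (ii), and gives a boundary class inside any class that is not finitely defined. If a class contains an infinite antichain, then forbidding that antichain leaves a proper subclass that is not finitely defined. This proves (i). If (iii) fails, then each member of $\D$ can be made $G$-free by deleting at most $2|G|$ vertices, so $\D$ is lwqo.
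\end{proof}

\paragraph{Threads}
A \emph{decoder} is a map $\beta\colon A\times A\to Q$, where $A$ is a finite alphabet. Suppose that each vertex $x$ of a structure has a letter $w_x\in A$. For distinct $x,y$ we write $x\to y$, and speak of an \emph{arc}, if $c(x,y)\neq\beta(w_x,w_y)$. A \emph{thread} is a structure on an interval of $\Z$, with letters and a decoder, such that
\[
\text{for all } i<j,\qquad i\to j\quad\text{if and only if}\quad j=i+1.
\]
The reverse of a thread is a thread, with decoder $(a,b)\mapsto\beta(b,a)^*$. A thread is determined by its decoder and its \emph{signature}, the word with entries $s_i=(w_i,c(i,i),c(i,i+1))$.

Infinite threads will have vertex set $\Z$ and will be \emph{reduced}: every letter occurs, and no two letters have both the same row and the same column in $\beta$. This can be arranged by deleting and merging letters. A word indexed by $\Z$ is \emph{almost periodic} if each of its finite factors occurs in every sufficiently long factor. An infinite thread is almost periodic, or has period $q$, if its signature has that property. We recall that every nonempty subshift (a closed, shift-invariant set of words) contains an almost periodic word.

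Let $\P(T)$ be the class of finite structures that embed in $T$. Given a periodic thread $T$ and a word $u\in Q^{\Z}$, add a vertex $z$ with $c(z,i)=u_i$ and with any fixed value of $c(z,z)$. Let $\P(T,u)$ be the class of finite structures that embed in the result. We call this an \emph{apex class} if the word $(s_i,u_i)_{i\in\Z}$ is almost periodic but not periodic. This is the condition on $u$ in Theorem~\ref{thm-main}(b).

\begin{lemma}\label{lem-critical}
If $T$ is almost periodic, then $\P(T)$ is critical. Every proper subclass of an apex class $\P(T,u)$ is the union of a subclass of $\P(T)$ and an lwqo class. Both kinds of class are wqo and have bounded clique-width.
\end{lemma}

\begin{proof}
Label the interval $[1,n]$ of $T$ by its letters, and mark its first and last vertices. Label-preserving embeddings preserve arcs, and the directed distance from the first vertex to the last is $n-1$. Hence these labelled structures form an antichain, and $\P(T)$ is not lwqo.

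A proper subclass of $\P(T)$ omits some interval of $T$. By almost periodicity, its members are induced by subsets of $\Z$ whose maximal intervals have bounded length. Colours between different maximal intervals are given by $\beta$. Each member is thus described by a word over a finite alphabet of intervals, and Higman's lemma~\cite{Hig} shows that the subclass is lwqo. The same argument applies to those members of a proper subclass of $\P(T,u)$ that use $z$.

A class whose proper subclasses are all wqo is itself wqo. Finally, $\lambda$ is bounded on initial intervals of a thread, which bounds the clique-width.
\end{proof}

The converse is proved in Appendix~\ref{app}.

\begin{theorem}[cf.\ Dumas and Lopez~\cite{DL}]\label{thm-threads}
Every class of bounded clique-width that is not lwqo contains $\P(T)$ for some almost periodic thread $T$.
\end{theorem}

\section{Embeddings between threads}\label{sec-rigid}

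An embedding of one thread in another is not required to respect letters. In the setting of~\cite{AB} the letters can be recovered, because vertices with the same letter have almost the same neighbourhood. This fails for asymmetric decoders, so we use ranks instead.

\begin{lemma}\label{lem-intervals}
In a finite thread with alphabet $A$, a set $Z$ with $\lambda(Z)\le k$ is a union of at most $k|A|^2|Q|+1$ intervals.
\end{lemma}

\begin{proof}
Consider positions $i_1<\dots<i_t$ with $i_j\in Z$ and $i_j+1\notin Z$, at all of which $(w_i,w_{i+1},c(i,i+1))$ takes the same value $(a,b,\gamma)$. For $j<j'$ we have $c(i_j,i_{j'}+1)=\beta(a,b)\ne\gamma$. The entries equal to $\gamma$ therefore give a nonsingular triangular matrix of order $t$, and so $t\le k$.
\end{proof}

Let $r(T)$ denote the rank of the decoder of $T$. In the next two results, $S$ and $T$ are almost periodic threads with $r(T)\le r(S)$. We choose $p$ so that any $p$ consecutive positions of either thread contain all of its letters.

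\begin{lemma}\label{lem-gap}
There is $K$ such that, for every embedding $f$ of a finite interval $I$ of $S$ into $T$ and every integer $t\notin f(I)$, one side of $t$ contains fewer than $K$ points of $f(I)$.
\end{lemma}

\begin{proof}
Let $Z=\{i\in I:f(i)<t\}$. Colours across $t$ are given by the decoder of $T$, so $\lambda(Z)\le r(T)\le r(S)$ in the structure induced on $I$. Suppose that $Z$ and $I\setminus Z$ are both large. By Lemma~\ref{lem-intervals}, each contains $p+1$ consecutive positions. Exchanging the two sets if necessary, we obtain such intervals $U\subseteq Z$ and $U'\subseteq I\setminus Z$ with $U$ to the left of $U'$.

Choose $i$ with $\max U\le i<\min U'$, $i\in Z$ and $i+1\notin Z$. Let $U_0$ be $U$ without its last point, and let $U_0'$ be $U'$ without its first. Then $\rho(U_0,U'_0)=r(S)$. Some $i'\in U_0$ has the same letter as $i$, and the rows of $i$ and $i'$ agree on $U_0'$ but differ at $i+1$. Adjoining row $i$ and column $i+1$ therefore increases the rank, which gives the contradiction $\lambda(Z)>r(S)$.
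\end{proof}

Call a map \emph{affine} if it has the form $x\mapsto t\pm x$.

\begin{theorem}\label{thm-rigid}
For every $\ell$, every embedding of a sufficiently long interval of $S$ into $T$ is affine on some subinterval of length $\ell$.
\end{theorem}

\begin{proof}
Let $f$ be the embedding, and take consecutive blocks $W_1,\dots,W_n$ of its domain, each of length $N=(2K+1)p$. Let $J_i$ be the interval from the $K$th smallest to the $K$th largest point of $f(W_i)$. By Lemma~\ref{lem-gap}, for $i\le j$ the smallest interval containing $J_i\cup J_j$ lies in $f(W_i\cup\dots\cup W_j)$. In particular, the $J_i$ are disjoint, and $J_{i+1}$ lies between $J_i$ and $J_{i+2}$. After reversing $S$ if necessary, we have $J_1<\dots<J_n$.

Put $g=f^{-1}$, and let $H$ be the smallest interval containing $J_3\cup J_{n-2}$. Then $g(H)\subseteq W_3\cup\dots\cup W_{n-2}$. We claim that $g$ preserves arcs within $H$. Let $x,y\in H$. By the choice of $N$, there is $y'\in J_n$ with the same letter as $y$, and there is $x'\in J_1$ such that $g(x')$ has the same letter as $g(x)$. Writing positions in place of their letters,
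\[
\beta_T(x,y)=c(x,y')=\beta_S(gx,gy')=c(x',y')=c(x',y)=\beta_S(gx,gy).
\]
Since $g$ also preserves colours, the claim follows.

As $x\to x+1$, we obtain $g(x+1)\le g(x)+1$, so $g(x)-x$ is non-increasing on $H$. Moreover $|H|\le(n-4)N$ and $g(\max H)-g(\min H)\ge(n-6)N$. Thus $g(x)-x$ decreases by at most $2N$ in total. Since $|H|\geq n-4$, it is constant on an interval of length $\ell$ once $n$ is large.
\end{proof}

\begin{corollary}\label{cor-equal}
Let $S$ and $T$ be almost periodic threads with $\P(S)\subseteq\P(T)$. Then $\P(S)=\P(T)$, and every finite interval of either thread has an affine embedding in the other. If $T$ is periodic, then so is $S$.
\end{corollary}

\begin{proof}
The classes are equal because both are critical. Theorem~\ref{thm-rigid} applies in at least one direction, so the threads have arbitrarily long affinely isomorphic intervals. Almost periodicity gives the second statement. If $T$ has period $q$, it follows that $c(i+q,j+q)=c(i,j)$ throughout $S$. The letters of $S$ at $i$ and $i+q$ then have the same row and column, and are equal because $S$ is reduced.
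\end{proof}

\paragraph{Segments}
Let $T$ be a thread with period $q$, not necessarily its least period. A \emph{$T$-segment} in a structure $G$ is a sequence $Y=(v_1,\dots,v_n)$ obtained by embedding an interval of $T$ in $G$ and reading it in either direction. A \emph{run} is a sequence of consecutive terms. A vertex \emph{prolongs} $Y$ if it can be added at one end to give a longer $T$-segment, and $Y$ is \emph{maximal} if no vertex prolongs it.

An index $i\in[1,n-q]$ is a \emph{defect} of $Y$, \emph{caused} by $z$, if the vertex $z\notin Y$ distinguishes $v_i$ from $v_{i+q}$. We call $1$ and $n-q$ the first and last indices. We shall use the following observations and their mirror images.
\begin{enumerate}[(S1)]
\item If $i<j$ and $i\equiv j\pmod q$, then $v_{i-1}$ and $v_{j+1}$, where they exist, distinguish $v_i$ from $v_j$. No term of $Y$ outside $v_{i-1},\dots,v_{j+1}$ does so.
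\item If $i$ is not a defect, and a vertex $u\notin\{v_i,\dots,v_{i+q+1}\}$ distinguishes $v_i$ from $v_{i+q}$, then $i>1$ and $u=v_{i-1}$. Hence a segment that shares a run of $q+2$ terms with $Y$ must follow $Y$ until it ends or reaches a defect of $Y$.
\item For $n\ge 2q+1$, a vertex $z\notin Y$ prolongs $Y$ at $v_1$ if and only if it prolongs $(v_1,\dots,v_{2q+1})$ at $v_1$ and causes no defect of $Y$ other than $1$.
\end{enumerate}
Here (S1) follows from the definition of a thread, and it implies (S2). In (S3), the first condition says that $z$ has the same colours to $z,v_1,\dots,v_{q+1}$ as $v_q$ has to $v_q,\dots,v_{2q+1}$. The second condition then determines the remaining colours from $z$ to $Y$.

\begin{corollary}\label{cor-segments}
Let $\T$ be a finite set of threads with common period $q$ and pairwise distinct classes $\P(T)$. There is $n_0\ge3q+3$ with the following property. If $S,T\in\T$, and an $S$-segment with at least $n_0$ terms has all of its vertices in a $T$-segment, then it is a run of that segment or of its reverse.
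\end{corollary}

\begin{proof}
If $S\ne T$, then long intervals of $S$ do not embed in $T$, by Corollary~\ref{cor-equal}. If $S=T$, then Theorem~\ref{thm-rigid} gives a common run of $q+2$ terms, and (S1) extends it one term at a time.
\end{proof}

\section{Dumbbells}\label{sec-dumbbells}

Let $T$ have period $q$. A \emph{$(T,q)$-dumbbell} is a structure consisting of a maximal $T$-segment $(v_1,\dots,v_n)$, with $n\geq4q+4$, and at most two further vertices, such that
\begin{compactitem}
\item every defect lies in $\{1,2\}\cup\{n-q-1,n-q\}$, and
\item each of these two pairs contains a defect.
\end{compactitem}
When $T$ is the infinite path and $q=1$, long cycles and long paths with two forked ends are dumbbells.

The further vertices see $v_3,\dots,v_{n-2}$ with period $q$. We can therefore lengthen a dumbbell by inserting $q$ terms in the middle of its segment, or shorten it when $n\ge5q+4$. By (S3), the result is again a dumbbell. A \emph{family} is a sequence $G_0,G_1,\dots$ obtained by repeated lengthening from a dumbbell with $n<5q+4$. There are finitely many families, and together they contain all $(T,q)$-dumbbells.

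The \emph{limit class} $\M$ of a family consists of the structures that embed in infinitely many of its members, and $\MM(T,q)$ is the set of these classes. For $3\le i\le n-2$, the structure $G_j-v_i$ embeds in every later member, since the new terms can be inserted at the gap. Hence, for each $m$, all sufficiently large $G_j$ lie in $\M^{[m]}$.

\begin{lemma}\label{lem-antichain}
There is $K$ such that if $G$ and $G'$ are $(T,q)$-dumbbells, $|G|\ge K$, and $G$ embeds in $G'$, then $|G'|\le|G|+K$. Consequently, a wqo class contains only finitely many $(T,q)$-dumbbells, and no member of $\MM(T,q)$ is finitely defined.
\end{lemma}

\begin{proof}
Let $K$ be large, and suppose that $f$ embeds $G$ in $G'$ with $|G'|>|G|+K$. Let $Y=(v_1,\dots,v_n)$ be the segment of $G$, and identify the segment of $G'$ with $[1,n']$. At most two vertices of $Y$ are mapped outside $[1,n']$. By Corollary~\ref{cor-segments}, $f$ is therefore affine on a run $v_a,\dots,v_b$ of at least $2q+4$ terms.

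Some position in $[3,n'-2]$ is not used by $f$. Reversing the segments if necessary, we may assume that $f(v_i)=t+i$ for $a\le i\le b$, and that such an unused position lies to the left of $t+a$. Let $g\ge3$ be the nearest one. There is no defect of $[1,n']$ from $g$ to $t+a+1$, so (S2) extends the run to the left. Thus we may take $a=1$.

Put $U=[g+1,t]$. If $u\in U$, $1\le i\le q$ and $u\equiv t+i\pmod q$, then by (S1)
\begin{equation}\label{eq-twin}
\text{no vertex of $f(G)$ outside $[g+1,t+q+1]$ distinguishes $u$ from $t+i$.}
\end{equation}
We claim that no term of $Y$ is mapped into $U$. Otherwise let $v_j$ be the first such term, so that $j>b$. It distinguishes $v_{j-1}$ from $v_{j-1-q}$, and both of these are mapped outside $[g+1,t+q+1]$. By~\eqref{eq-twin}, some $v_i$ with $i\le q$ also distinguishes them, contrary to (S1).

Now let $z$ cause the defect $1$ or $2$ of $Y$. By (S2) in $G'$, we must have $f(z)=t$. So $z$ prolongs $(v_1,\dots,v_b)$. By~\eqref{eq-twin} and the claim, $c(z,v_j)=c(v_q,v_j)$ for all $j>q+1$. Thus $z$ prolongs $Y$, which contradicts maximality.

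It follows that every infinite set of $(T,q)$-dumbbells contains an infinite antichain. It also follows that the large members of a family lie outside its limit class $\M$, so $\M\ne\M^{[m]}$ for all $m$.
\end{proof}

We next describe what happens when dumbbells are absent. A class $\E$ is \emph{$(T,q)$-regular} if for each $\ell$ there is $\ell'$ such that, whenever $Y$ is a $T$-segment of length $\ell'$ in a member of $\E$ and $z\notin Y$, there are $\ell$ consecutive indices at which $z$ causes no defect. It is \emph{$(T,q)$-tame}, with bound $D$, if any two defects of a maximal $T$-segment in a member of $\E$ differ by at most $D$. A tame class remains tame, with a larger bound, when $q$ is replaced by a multiple.

\begin{lemma}\label{lem-tame}
A $(T,q)$-regular class that contains only finitely many $(T,q)$-dumbbells is $(T,q)$-tame.
\end{lemma}

\begin{proof}
Suppose that $z$ causes defects $i<j$ of a segment $Y$, and none between them. If $j-i$ is large, then $\{z,v_i,\dots,v_{j+q}\}$ induces a dumbbell: its segment is maximal by (S3), since $z$ causes two defects. So successive defects caused by one vertex are at bounded distance. By regularity, all the defects caused by one vertex lie within a bounded distance of each other.

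Now suppose that a maximal segment $Y$ has two defects very far apart, caused by $z$ on the left and $z'$ on the right. Let $i$ be the last defect caused by $z$, and let $j$ be the first caused by $z'$. Then $j-i$ is large. Let $Y'$ consist of those of $v_{i-1},\dots,v_{j+q+1}$ that exist. In $Y'\cup\{z,z'\}$ the defects are placed as required for a dumbbell.

If $z$ prolongs $Y'$, then its only defect on $Y'$ is the first index, which forces $i=1$. But then $z$ prolongs $Y$, by (S3). The same holds for $z'$. So $Y'$ is maximal in $Y'\cup\{z,z'\}$, and this structure is a dumbbell. This bounds $j-i$.
\end{proof}

\begin{lemma}\label{lem-regular}
Let $T$ be periodic. Suppose that $\E$ contains no apex class, and contains only finitely many $(T,q)$-dumbbells for each period $q$ of $T$. Then $\E$ is $(T,q)$-tame for some $q$.
\end{lemma}

\begin{proof}
An embedded interval of $T$ and an outside vertex $z$ give a finite word with entries $(s_i,c(z,i))$. Let $\Omega$ be the subshift of words all of whose finite factors arise in this way in members of $\E$. As $\E$ contains no apex class, every almost periodic word in $\Omega$ is periodic.

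Suppose that $\Omega$ has infinitely many periodic orbits. The limit points of a sequence of distinct orbits form a nonempty subshift, which contains a periodic word $x$, of period $q$ say. Arbitrarily long factors of $x$ then occur in periodic words outside the orbit of $x$. Such a word does not have period $q$, so it has defects on both sides of the factor. As in the previous proof, this gives arbitrarily large $(T,q)$-dumbbells, a contradiction.

Hence $T$ and the periodic words in $\Omega$ have a common period $q$. If $\E$ were not $(T,q)$-regular, compactness would give a word in $\Omega$ whose defects have bounded gaps. The closure of its orbit would contain an almost periodic word with the same property, which is impossible. Now apply Lemma~\ref{lem-tame}.
\end{proof}

\section{Characterising well-quasi-ordering}\label{sec-wqo}

This section shows that the three constructions account for every infinite antichain.

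\begin{theorem}\label{thm-wqo}
Let $\E$ be a class of bounded clique-width. Suppose that $\E$ contains no class $\P(T)$ with $T$ almost periodic but not periodic, no apex class, and only finitely many $(T,q)$-dumbbells for each $T$ and $q$. Then $\E$ is wqo.
\end{theorem}

In the two lemmas below we fix $\T$, $q$ and $n_0$ as in Corollary~\ref{cor-segments}. A \emph{segment} means a $T$-segment for some $T\in\T$.

\subsection{Bare segments}

A segment is \emph{bare} if it has no defects except possibly its first and last indices. An end of a bare segment is \emph{free} if the index at that end is not a defect. The next lemma says that two bare segments cannot cross.

\begin{lemma}\label{lem-cross}
There is $L\geq n_0$ with the following property. Let $Y$ and $Y'$ be bare segments with at least $2L$ terms each. Suppose that they share a vertex $v$ at distance at least $L$ from each end of $Y$ that is not free. Then they share a run of $n_0$ terms.
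\end{lemma}

\begin{proof}
Let $S_0$ be $Y$ without its non-free end vertices. If $S$ is a run of $S_0$, then every vertex outside $S$ sees $S$ with period $q$, apart from the neighbours of $S$ in $Y$. In particular $\lambda(S_0)\le(q+2)|Q|$. By Lemma~\ref{lem-intervals}, $S_0$ meets $Y'$ in a bounded number of runs of $Y'$.

Suppose that the conclusion fails. By Corollary~\ref{cor-segments}, each of these runs has fewer than $n_0$ terms. Hence $|Y\cap Y'|\le h$ for a constant $h$ that does not depend on $L$. Removing at most $h+1$ terms at each non-free end of $Y$, we obtain a run $S$ of $S_0$ whose neighbours in $Y$ are not in $Y'$. For large $L$ we have $v\in S$ and $|S|\ge q(q+2)$.

Write $Y'=(v'_j)$, oriented so that at least $L$ terms follow $v$. At most $h$ terms lie in $S$. So there is $j$ such that $v'_j\in S$, the terms $y=v'_{j+1}$ and $y'=v'_{j+q+1}$ are outside $S$, and $y'$ is not the last term. Now $v'_j$ distinguishes $y$ from $y'$, and both $y$ and $y'$ see $S$ with period $q$. Hence at least $q+2$ vertices of $S$ distinguish $y$ from $y'$. But $j+1$ is not a defect of $Y'$, so by (S1) at most $q+1$ vertices do so.
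\end{proof}

\subsection{Removing loose ends}

\begin{lemma}\label{lem-prune}
For every $D$ there is $N=N(\T,q,D)$ with the following property. Let $\E$ be $(T,q)$-tame with bound $D$ for each $T\in\T$. Suppose that the members of $\E$ with no segment of length $N$ form an lwqo class. Then $\E$ is wqo. If the segments in members of $\E$ have bounded length, then $\E$ is lwqo.
\end{lemma}

\begin{proof}
A \emph{tail} is a bare segment $(v_1,\dots,v_n)$ with $n\ge3L$ whose end $v_1$ is free. Its \emph{limb} is $(v_1,\dots,v_{n-L})$. Every vertex outside a limb sees all but the last term of that limb with period $q$.

Suppose that the limbs of two tails $Y$ and $Y'$ meet. By Lemma~\ref{lem-cross}, the tails share a run of $n_0$ terms. If they traverse it in the same direction, then (S2) shows that they start at the same vertex and that one is an initial part of the other. If they traverse it in opposite directions, then (S2) extends it to a final part of each. In that case the remaining terms of $Y'$ can be added to $Y$ one at a time: each is new by (S1), and prolongs the segment so far by (S3). Thus $Y\cup Y'$ is a segment, and it has no defects.

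Given $G\in\E$, consider the tails that are not proper initial parts of other tails. By the previous paragraph, two of them with intersecting limbs are equal or are reverses of each other. Keep one from each reverse pair, and call the limbs of the tails that remain \emph{chosen}. The chosen limbs are disjoint, and every limb lies in a chosen limb, apart from at most $L$ initial terms.

By tameness, a maximal segment is covered by at most two limbs and at most $D+q+6L$ further terms. Hence there is a constant $C$, depending only on $\T$, $q$ and $D$, such that
\begin{equation}\label{eq-limb}
\text{every segment of length $\ell$ shares a run of at least $\ell/2-C$ terms with a chosen limb.}
\end{equation}
Put $N_1=2(n_0+C)$ and $N=2(N_1+q+C)$. From each chosen limb with at least $N_1$ terms delete the first $kq$ terms, with $k\ge0$ chosen so that the remaining \emph{stub} has length in $[N_1,N_1+q)$. By~\eqref{eq-limb}, the resulting structure $G^-$ has no segment of length $N$.

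Label each vertex of a stub with its position, the length of the stub, and $k$. The first two entries are ordered by equality and the third as a natural number. Give all other vertices a separate label. Any infinite sequence in $\E$ now has terms $G$ and $H$, in that order, with a labelled embedding $f\colon G^-\to H^-$.

The image of a stub is a segment of $H$, so by~\eqref{eq-limb} it shares a run of $n_0$ terms with a chosen limb. The labels show that this run lies in a stub, with matching positions. By (S2), the image is exactly that stub. Extend $f$ by sending the $j$th deleted vertex before each stub to the $j$th vertex before its image. This is possible because the labels $k$ weakly increase.

The extension is an embedding. Within a limb, all colours are determined by the stub and periodicity. Towards vertices outside its limb, a deleted vertex behaves like the term among the first $q$ of the stub that is congruent to it modulo $q$. Thus $\E$ is wqo.

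If segments have bounded length, then $k$ is bounded. Given labels on the members of $\E$, order $k$ by equality, and store the labels of the deleted vertices as a tuple on the stub. The same argument then shows that $\E$ is lwqo.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wqo}]
By Lemma~\ref{lem-regular}, for each periodic $T$ the class $\E$ is $(T,q)$-tame for some $q$.

We claim that $\E$ contains only finitely many classes $\P(T)$ with $T$ periodic. Suppose that $\P(T_1),\P(T_2),\dots$ are distinct such classes. Pass to a subsequence in which every structure belongs either to almost all of them or to only finitely many. Let $\D\subseteq\E$ be the class of structures of the first kind. If $\D$ were lwqo, it would be finitely defined, and so would contain almost all $\P(T_i)$. This is impossible. By Theorem~\ref{thm-threads}, $\D$ therefore contains some $\P(T)$, and $T$ is periodic by hypothesis.

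Let $\E$ be $(T,q)$-tame with bound $D$, and put $N=N(\{T\},q,D)$. For large $i$, the class $\P(T_i)$ differs from $\P(T)$ and contains a $T$-segment of length $N$. Its members with no such segment form a proper subclass, which is lwqo. Its $T$-segments have bounded length, by Corollary~\ref{cor-equal}. Lemma~\ref{lem-prune} now shows that $\P(T_i)$ is lwqo, a contradiction.

Let $\T$ contain one thread for each of these finitely many classes. Choose a common $q$ and $D$, and put $N=N(\T,q,D)$. The members of $\E$ with no segment of length $N$ form a class containing no $\P(T)$ with $T$ almost periodic. This class is lwqo by Theorem~\ref{thm-threads}, so $\E$ is wqo by Lemma~\ref{lem-prune}.
\end{proof}

\section{Isolation and the classification}\label{sec-class}

\subsection{Near a periodic class}

Fix a thread $T$ with period $q$, and take $n_0$ and $L$ for $\T=\{T\}$. Nothing in this subsection assumes bounded clique-width.

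\begin{lemma}\label{lem-rings}
There is $m$ such that every subclass $\E$ of $\P(T)^{[m]}$ whose $T$-segments have bounded length is lwqo.
\end{lemma}

\begin{proof}
Put $N=N(\{T\},q,4L)$. The members of $\P(T)$ with no segment of length $N$ form an lwqo class $\D$, which is finitely defined. Choose $m>4L$ to exceed the orders of its forbidden structures. Then every member of $\P(T)^{[m]}$ with no segment of length $N$ belongs to $\D$.

Let $G\in\P(T)^{[m]}$, and suppose that $z$ causes a defect of a segment $Y$ with at least $n_0$ terms. Embed $z$ in $T$, together with a run of $n_0$ terms around the defect. By Corollary~\ref{cor-segments} and (S1), the defect is the first or last index of $Y$, and $z$ prolongs the run. In particular, $Y$ is bare. If $Y$ is maximal, then (S3) shows that $z$ causes defects at both ends.

Call $Y\cup\{z\}$ a \emph{ring} if $Y$ is a segment with at least $4L$ terms and $z$ causes defects at both of its ends. Order a ring cyclically. Embedding $z$ and the first and last $2L$ terms of $Y$ in $T$, we see that any $2L+1$ cyclically consecutive vertices form a segment. Every vertex of a ring is the middle term of such a segment. By Lemma~\ref{lem-cross} and (S2), any segment of length at least $2L$ that meets a ring runs along it. Hence two rings that meet have the same vertex set. Also, no vertex outside a ring distinguishes two of its vertices that are $q$ steps apart.

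For each vertex set of a ring in $G\in\E$, fix one presentation $Y\cup\{z\}$ and delete $z$. The resulting structure $G^-$ has no rings. The ring-free members of $\E$ form a $(T,q)$-tame class with bound $4L$, so this class is lwqo by Lemma~\ref{lem-prune}.

Now suppose that the members of $\E$ are labelled. On each vertex of each such $Y$, record its position, the isomorphism type of the enumerated ring, and the label of $z$. Only finitely many types occur, since segments have bounded length. A labelled embedding $G^-\to H^-$ sends $Y$ to a segment that meets a ring of $H$. The image runs along that ring, and the labels show that it matches it position by position. We can therefore send each deleted vertex to the corresponding deleted vertex. The extension is an embedding, because towards the outside of its ring $z$ behaves like the vertex $q$ steps from it.
\end{proof}

\begin{proposition}\label{prop-local}
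Let $\M\in\MM(T,q)$. For all sufficiently large $m$, the following hold.
\begin{compactenum}[(i)]
\item In members of $\M^{[m]}$, the number of defects that one vertex causes on a $T$-segment is bounded.
\item A subclass of $\M^{[m]}$ is wqo if it contains only finitely many $(T,q)$-dumbbells.
\item Every boundary class $\B\subseteq\M^{[m]}$ belongs to $\MM(T,q)$, and all but finitely many of its forbidden structures are $(T,q)$-dumbbells.
\end{compactenum}
\end{proposition}

\begin{proof}
(i) In a dumbbell, consider a vertex $z$ and disjoint segments of length $n_0$, on each of which $z$ causes a defect other than the first or last index. At most two of these segments meet the further vertices of the dumbbell. The others are runs of its main segment, by Corollary~\ref{cor-segments}. By (S1), each of those accounts for a different one of the at most four defects of the main segment. So there are at most six such segments. The same is then true in members of $\M^{[m]}$ when $m>7n_0$, which proves (i).

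(ii) Let $\E$ be such a subclass. By (i) it is $(T,q)$-regular, so it is tame by Lemma~\ref{lem-tame}. Suppose that $\E$ is not wqo. By Lemma~\ref{lem-prune}, it has a subclass with segments of bounded length that is not lwqo. This contains a critical class $\D$.

Let $G\in\D$ have at most $m/3$ vertices. By Lemma~\ref{lem-basic}(iii), some member of $\D$ consists of three disjoint copies of $G$. That member lies in $\M$, so it embeds in a dumbbell, and one copy of $G$ lands in the main segment. Thus $\D\subseteq\P(T)^{[\lfloor m/3\rfloor]}$. For large $m$ this contradicts Lemma~\ref{lem-rings}.

(iii) Add to $\B$ those of its forbidden structures that have more than $m$ vertices and are not $(T,q)$-dumbbells. This gives a subclass of $\M^{[m]}$. It contains only finitely many $(T,q)$-dumbbells, since $\B$ is wqo. By (ii) it is wqo, so only finitely many structures were added.

Infinitely many forbidden structures of $\B$ therefore belong to one family. The limit class of this family consists of proper substructures of forbidden structures, so it is contained in $\B$. It is not finitely defined, by Lemma~\ref{lem-antichain}, and hence equals $\B$.
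\end{proof}

\subsection{Near an aperiodic class}

\begin{proposition}\label{prop-aperiodic}
Let $\B$ be an apex class, or a class $\P(T)$ with $T$ almost periodic but not periodic. For every $m$ there are $S$ and $q$ such that $\B^{[m]}$ contains infinitely many $(S,q)$-dumbbells. In particular, $\B$ is not finitely defined.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Let $\omega$ be the aperiodic word that defines $\B$, namely $(s_i,u_i)$ or $(s_i)$. Suppose that a finite word has all of its factors of length at most $m+1$ in $\omega$. Then the structure it defines, with the same decoder, lies in $\B^{[m]}$. Indeed, the maximal intervals of any $m$ positions spell factors of $\omega$, and these factors occur in $\omega$ in the required order with gaps between them.

Consider the Rauzy graph of $\omega$, whose vertices and arcs are the factors of length $m$ and $m+1$. It is strongly connected. Since $\omega$ is not periodic, some vertex has two outgoing arcs. From this vertex choose two closed walks of equal length that start with different arcs, the first of which uses every arc. They spell distinct words $x$ and $y$ of equal length, and every concatenation of copies of $x$ and $y$ defines a member of $\B^{[m]}$.

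First let $\B=\P(T,u)$, with $m$ larger than the least period of $T$. The first coordinates of any concatenation form a factor of the signature of $T$, and $q=|x|$ is a period of $T$. In the structure defined by $xyx^nyx$, the apex causes defects near both ends and none in the middle. As in Lemma~\ref{lem-tame}, we obtain arbitrarily large $(T,q)$-dumbbells.

Now let $\B=\P(T)$, and suppose that the conclusion fails for $\B^{[m]}$. By the first case, $\B^{[m]}$ contains no apex class. Let $S$ be the periodic thread with signature $\cdots xxx\cdots$. By Lemma~\ref{lem-regular}, $\B^{[m]}$ is $(S,q)$-tame for some multiple $q$ of $|x|$.

Let $G$ be the thread defined by $x^4yx^nyx^4$, with $n$ large. Its central part $x^n$ is an $S$-segment, and we extend this to a maximal $S$-segment $Y$ of $G$. By tameness, the central part has a long run such that $Y$ has no defects on that run or beyond it on one side. We treat the left side; the other is similar.

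We move left from this run, maintaining that the positions visited are consecutive terms of $Y$ and that the current position $i$ satisfies $w_i=w_{i+q}$. Since $G$ is a thread, $i-1$ then distinguishes $i$ from $i+q$. By (S2), it is the preceding term of $Y$. Consequently, at most one vertex outside $[i-1,i+q]$ distinguishes $i-1$ from $i-1+q$. Every letter occurs twice in the two outermost copies of $x$ at each end of $G$. So $w_{i-1}$ and $w_{i-1+q}$ have the same row and column, and they are equal because $T$ is reduced.

We can continue in this way until we have passed the copy of $y$. The signature then has period $q$ from that copy into the central part. This gives the contradiction $y=x$.

Finally, $\B$ is wqo by Lemma~\ref{lem-critical}, while no $\B^{[m]}$ is wqo, by Lemma~\ref{lem-antichain}. So $\B$ is not finitely defined.
\end{proof}

\subsection{Proofs of the main theorems}

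\begin{proof}[Proof of Theorem~\ref{thm-main}]
All the listed classes have bounded clique-width. Those of types (a) and (b) are not finitely defined, by Proposition~\ref{prop-aperiodic}, and their proper subclasses are finitely defined, by Lemma~\ref{lem-critical}. A minimal member $\M$ of $\MM(T,q)$ is not finitely defined, so it contains a boundary class. By Proposition~\ref{prop-local}(iii), that class belongs to $\MM(T,q)$, and hence equals $\M$. Thus all the listed classes are boundary classes.

Next we show that the types are disjoint. The apex of an apex class $\P(T,u)$ causes arbitrarily many defects, whatever the value of $q$. This cannot happen in $\P(T)$, by Corollary~\ref{cor-segments} and (S1). So $\P(T)$ is a proper subclass of $\P(T,u)$. An apex class is therefore not critical, and not of type (a).

Suppose that $\P(T)\subseteq\M\in\MM(S,q)$, with $T$ almost periodic. Taking three disjoint copies as before gives $\P(T)\subseteq\P(S)$. By Corollary~\ref{cor-equal}, $T$ is periodic and its finite intervals are $S$-segments. So $\M$ is not of type (a), and by Proposition~\ref{prop-local}(i) it is not of type (b).

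Conversely, let $\B$ be a boundary class of bounded clique-width. If $\B$ contains a class of type (a), or an apex class $\P(T,u)$, then it equals that class, by Proposition~\ref{prop-aperiodic}. In the second case the proper subclass $\P(T)$ is finitely defined, so $\B$ is of type (b).

Otherwise, let $\E$ consist of $\B$ and its forbidden structures. This class has bounded clique-width and is not wqo. It contains no class of type (a) and no apex class, since such a class has no maximal members and so would lie in $\B$. By Theorem~\ref{thm-wqo}, $\E$ contains infinitely many members of some family of $(T,q)$-dumbbells. The limit class of this family lies in $\B$. No member of $\MM(T,q)$ is finitely defined, so this limit class equals $\B$ and is minimal in $\MM(T,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-isolated}]
Let $\M$ be of type (c). Proposition~\ref{prop-local}(iii) describes its forbidden structures, and shows that $\M^{[m]}$ contains only finitely many boundary classes when $m$ is large. Each of them other than $\M$ has a member outside $\M$. Increasing $m$ excludes these, so $\M$ is isolated.

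If $\B$ is of type (a) or (b), then by Proposition~\ref{prop-aperiodic} every $\B^{[m]}$ contains infinitely many members of some family of dumbbells. It therefore contains the limit class of that family, and hence a class of type (c). So $\B$ is not isolated, which completes (i).

For (ii), let $\C$ be the given class. The substructures of the members of the antichain form a class of bounded clique-width that is not wqo. This contains a boundary class $\B$, and $\C$ contains some $\B^{[m]}$. Whatever the type of $\B$, we have shown that $\B^{[m]}$ contains a class of type (c).
\end{proof}

\section{Boundary classes of unbounded clique-width}\label{sec-wide}

Lozin, Razgon and Zamaraev~\cite{LRZ} constructed the first wqo class of unbounded clique-width. Here we give boundary classes of unbounded clique-width that differ from threads in a basic way: they stay wqo when arbitrary vertices are duplicated.

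For irrational $\alpha\in(0,1/4)$, let $\U_\alpha$ be the class of graphs whose vertices can be placed on $\mathbb{R}/\Z$ so that adjacent vertices are at distance less than $\alpha$, and non-adjacent vertices are at distance greater than $\alpha$. Points may coincide, so $\U_\alpha$ is closed under adding adjacent twins. Small perturbations do not change the graph, so we may also arrange that no two points differ by an integer multiple of $\alpha$.

\begin{proposition}
The classes $\U_\alpha$ are distinct boundary classes of unbounded clique-width.
\end{proposition}

\begin{proof}
Let $H\in\U_\alpha$. There is $\varepsilon>0$ such that any set of points meeting every arc of length $\varepsilon$ induces a copy of $H$. After a rotation, each $H$-free member is therefore represented outside $I=[0,\varepsilon)$.

Write $x\notin I$ as $t(x)+j(x)\alpha$, with $t(x)\in I$ and $j(x)\ge1$ least. As $\alpha$ is irrational, $j$ is bounded, and the complement of $I$ splits into finitely many arcs on which $j$ is constant. If $x,y\notin I$ and $y=x\pm\alpha$, then $t(x)=t(y)$. On a product of two of these arcs, adjacency is thus constant on each of the convex sets $t(x)<t(y)$ and $t(x)>t(y)$. So the graph is determined by listing its points in order of $t$ and recording their arcs. By Higman's lemma, every proper subclass of $\U_\alpha$ is lwqo.

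Given $m$, choose an irrational $\alpha'\in(0,\alpha)$ so that $[\alpha',\alpha]$ contains no fraction with denominator at most $m$. Take a representation for $\alpha'$ with at most $m$ points in $[0,1)$. The order of its points, and the comparisons of their differences with $\alpha'$, $1-\alpha'$ and $1$, form a system of inequalities $x_i-x_j<a+b\alpha'$, with $a\in\Z$ and $b\in\{-1,0,1\}$. Such a system is soluble exactly when the right-hand sides have positive sum around each directed cycle. These sums keep their signs when $\alpha'$ is replaced by $\alpha$. Hence $\U_{\alpha'}\subseteq\U_\alpha^{[m]}$.

On the other hand, $\U_{\alpha'}\not\subseteq\U_\alpha$ whenever $\alpha'<\alpha$. By averaging, every $n$-vertex member of $\U_\alpha$ has a clique of size at least $\alpha n$, while $n$ equally spaced points give a member of $\U_{\alpha'}$ with clique number at most $\alpha'n+1$. So the classes are distinct and are not finitely defined. They are therefore boundary classes, and they are critical.

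If $\U_\alpha$ had bounded clique-width, it would equal some $\P(T)$ with $T$ almost periodic, by Theorem~\ref{thm-threads}. Add a twin to every vertex of a long interval of $T$, and embed the result in $T$ by a map $f$. By Theorem~\ref{thm-rigid}, $f$ is affine on a long subinterval $J$. Choose $i<j$ near the middle of $J$ with the same letter. Vertices near the ends of $f(J)$ do not distinguish $f(i)$ from $f(j)$, so these two have the same letter. Hence no vertex outside $f(J)$ distinguishes them. But the image of the twin of $i-1$ does, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec-conclusion}

\paragraph{Periodic minimal antichains}
When $w$ is periodic, the class $\P(w,H)$ has the form $\P(T)$ with $T$ periodic, and it is a boundary class by~\cite{AB}. It is critical, so it is not of type (b), and it is not of type (a) by Corollary~\ref{cor-equal}. Hence it is of type (c), and its large forbidden graphs lie in finitely many periodic families. This confirms the suggestion of Atminas and Brignall.

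\paragraph{Finitely defined threads}
Type (b) does occur. Take the alternating word on two letters $a$ and $b$, with the decoder that joins $i<j$ exactly when $w_j=b$. The class $\P(T)$ of this thread is the finitely defined class of~\cite{BEV}. Adding a single apex with any almost periodic, non-periodic neighbourhood turns it into a boundary class that is not critical.

\paragraph{Unbounded clique-width}
By Theorem~\ref{thm-isolated}, a counterexample to the density hypothesis would be a finitely defined class that is not wqo, although all of its subclasses of bounded clique-width are wqo. The classes $\U_\alpha$ are not isolated, since $\U_\alpha^{[m]}$ contains $\U_{\alpha'}$ for nearby $\alpha'$. This suggests the following.

\begin{question}
Does every isolated boundary class have bounded clique-width? Equivalently, are the isolated boundary classes exactly those of type (c)?
\end{question}

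\appendix
\section{Finding threads: a proof of Theorem~\ref{thm-threads}}\label{app}

We follow the scheme used by Geelen, Gerards and Whittle~\cite{GGW} for matroid minors and by Oum~\cite{Oum} for vertex-minors. Describing cuts of low rank by reachability in an auxiliary digraph is an idea found in~\cite{BPPSS}, and playing low rank against high connectivity is also central to~\cite{DMT}.

Root a branch-decomposition at a leaf, and let $X_e$ be the set of vertices below an edge $e$. We require two results.

\begin{theorem}[{Geelen, Gerards and Whittle~\cite[Theorem 2.1]{GGW}}]\label{thm-linked}
A structure with a branch-decomposition of width at most $k$ has one of width at most $k$ that is \emph{linked}. In particular, whenever $e$ is below $f$, the minimum of $\lambda(Z)$ over $X_e\subseteq Z\subseteq X_f$ equals the least width of an edge on the path from $e$ to $f$.
\end{theorem}

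\begin{lemma}[{Robertson and Seymour~\cite{RS}; see~\cite[Section 3]{GGW}}]\label{lem-trees}
Take a countable family of finite rooted trees, and a map $\varphi$ from their edges to a finite linear order. Let $\preceq$ be a quasi-order on the edges with no infinite strictly descending sequence. Suppose that $e\preceq f$ whenever $e$ is below $f$ and $\varphi(g)\ge\varphi(e)=\varphi(f)$ for all edges $g$ between them. If $\preceq$ is not a well-quasi-order, then there is an infinite antichain of edges whose set of child edges is well-quasi-ordered.
\end{lemma}

For $X\subseteq V(G)$, two vertices of $X$ are in the same \emph{$X$-class} if no vertex outside $X$ distinguishes them. There are at most $2^{\lambda(X)}$ such classes. Write $\overline X$ for $V(G)\setminus X$. A \emph{broken chain} of rank $k$ and length $b$ is a sequence $X_0\subset\dots\subset X_b$ such that
\begin{compactitem}
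\item $\lambda(X_i)=k$ for all $i$, and $\lambda(Z)\ge k$ whenever $X_0\subseteq Z\subseteq X_b$;
\item $\rho(X_i,\overline{X_j})<k$ for all $i<j$.
\end{compactitem}

\begin{lemma}\label{lem-broken}
If the members of a class $\C$ contain arbitrarily long broken chains of rank $k$, then $\C$ contains $\P(T)$ for some almost periodic thread $T$.
\end{lemma}

\begin{proof}
In a long broken chain, number the $X_i$-classes and the $\overline{X_i}$-classes for each $i$, using numbers up to $2^k$. For $i<j$, the colour from $x\in X_i$ to $y\in\overline{X_j}$ depends only on the $X_i$-class of $x$ and the $\overline{X_j}$-class of $y$. By Ramsey's theorem we may pass to a long subchain, still written $X_0\subset\dots\subset X_b$, in which the same numbers are used for every $i$ and this dependence is given by a single table $t$. The rank of $t$ is less than $k$.

The chain divides the vertices into levels $0,\dots,b+1$. Give a vertex of level $i$ the letter $(a,a')$, where $a$ is its $X_i$-class and $a'$ is its $\overline{X_{i-1}}$-class. At the two extreme levels, choose the undefined entry arbitrarily. Define $\beta((a,a'),(d,d'))=t(a,d')$. Then no arc rises by more than one level.

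Let $Z$ be the set of vertices reachable from $X_0$ along arcs. All colours from $Z$ to $\overline Z$ are given by $\beta$, so $\lambda(Z)<k$. Hence $Z\not\subseteq X_b$. A shortest directed path from $X_0$ to $\overline{X_b}$ is now a thread with at least $b+2$ vertices and at most $4^k$ letters.

Some decoder is shared by arbitrarily long such threads. The words whose finite factors all occur in their signatures form a nonempty subshift. An almost periodic word in it defines the required thread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threads}]
Suppose that $\C$ has bounded clique-width and contains no $\P(T)$ with $T$ almost periodic. Take a sequence of members of $\C$ labelled from a well-quasi-order; we may assume that each has at least three vertices. Give each a linked branch-decomposition of bounded width, rooted at a leaf. Record the root vertex, with its label and colours, in the labels of the other vertices.

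For edges of these trees, put $e\preceq f$ if there is a labelled embedding of the structure on $X_e$ into the structure on $X_f$ such that two vertices are in the same $X_e$-class exactly when their images are in the same $X_f$-class. Edges with $|X_e|$ bounded are well-quasi-ordered, so there is no infinite strictly descending sequence. It suffices to show that $\preceq$ is a well-quasi-order, as we can then compare the edges at the roots.

For an edge $e$ of width $k$, let $b(e)$ be the largest $b$ for which there are edges $e=e_0,e_1,\dots,e_b$ of width $k$, each above the previous one, such that no edge between them has smaller width and $\rho(X_{e_{i-1}},\overline{X_{e_i}})<k$ for each $i$. By Theorem~\ref{thm-linked}, such edges give a broken chain. So $b(e)$ is bounded, by Lemma~\ref{lem-broken}. Put $\varphi(e)=(\lambda(X_e),b(e))$, ordered lexicographically.

Suppose that $e$ is below $f$, and that $\varphi(g)\ge\varphi(e)=\varphi(f)$ for all $g$ between them. Then $\rho(X_e,\overline{X_f})=\lambda(X_e)$, since otherwise $b(e)>b(f)$. Thus deleting the columns in $X_f\setminus X_e$ does not lower the rank, and rows of $X_e$ that agree on $\overline{X_f}$ agree on $\overline{X_e}$. The inclusion map therefore shows that $e\preceq f$.

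If $\preceq$ is not a well-quasi-order, Lemma~\ref{lem-trees} gives an infinite antichain whose child edges are well-quasi-ordered. Only finitely many of its members end in leaves. We can therefore choose $e_1,e_2,\dots$ in it whose left children form an increasing sequence, whose right children do too, and such that the number of classes is constant along each of these two sequences. Fix embeddings between successive children. These induce bijections of classes, which we use to identify the classes along each sequence.

The structure on $X_{e_i}$, with its classes, is determined by its two children and two further pieces of data: the colours between left and right classes, and which of these classes merge in $X_{e_i}$. There are finitely many possibilities for these data, so some $i<j$ share them. The union of the two embeddings of the children then gives $e_i\preceq e_j$, a contradiction.
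\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} A. Atminas and R. Brignall. Well-quasi-ordering and finite distinguishing number. \emph{J. Graph Theory} 95 (2020), 5--26. arXiv:1512.05993.

\bibitem{ALM} A. Atminas, V. Lozin and M. Moshkov. WQO is decidable for factorial languages. \emph{Inform. and Comput.} 256 (2017), 321--333.

\bibitem{BPPSS} M. Boja\'nczyk, M. Pilipczuk, W. Przybyszewski, M. Soko{\l}owski and G. Stamoulis. Low rank MSO. Preprint, 2025.

\bibitem{BEV} R. Brignall, M. Engen and V. Vatter. A counterexample regarding labelled well-quasi-ordering. \emph{Graphs Combin.} 34 (2018), 1395--1409.

\bibitem{Che} G. Cherlin. Forbidden substructures and combinatorial dichotomies: WQO and universality. \emph{Discrete Math.} 311 (2011), 1543--1584.

\bibitem{CL} G. L. Cherlin and B. J. Latka. Minimal antichains in well-founded quasi-orders with an application to tournaments. \emph{J. Combin. Theory Ser. B} 80 (2000), 258--276.

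\bibitem{DRT} J. Daligault, M. Rao and S. Thomass\'e. Well-quasi-order of relabel functions. \emph{Order} 27 (2010), 301--315.

\bibitem{DL} M. Dumas and A. Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS 2026}, LIPIcs 380, 38:1--38:24. arXiv:2601.18571.

\bibitem{DMT} J. Duron, N. M\"ahlmann and S. Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem{GGW} J. F. Geelen, A. M. H. Gerards and G. Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.

\bibitem{Gus} J. Gustedt. Finiteness theorems for graphs and posets obtained by compositions. \emph{Order} 15 (1998), 203--220.

\bibitem{Hig} G. Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{KLR} N. Korpelainen, V. V. Lozin and I. Razgon. Boundary properties of well-quasi-ordered sets of graphs. \emph{Order} 30 (2013), 723--735.

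\bibitem{LRZ} V. Lozin, I. Razgon and V. Zamaraev. Well-quasi-ordering versus clique-width. \emph{J. Combin. Theory Ser. B} 130 (2018), 1--18.

\bibitem{MV} M. M. Murphy and V. Vatter. Profile classes and partial well-order for permutations. \emph{Electron. J. Combin.} 9(2) (2003), R17.

\bibitem{NW} C. St.\,J. A. Nash-Williams. On well-quasi-ordering finite trees. \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.

\bibitem{Oum} S. Oum. Rank-width and well-quasi-ordering. \emph{SIAM J. Discrete Math.} 22 (2008), 666--682.

\bibitem{OS} S. Oum and P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{Pou} M. Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

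\end{thebibliography}

\end{document}
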